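\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{(#1)} {\itshape #2}\par\medskip}
\begin{document}

\title{Exact Criteria for Nagel Scaling in the Kinetic Ising Model on Periodic and Random Isotopic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauber dynamics is studied on an Ising chain whose free spin relaxation times $\tau_j$ form a periodic or, more generally, a stationary sequence. For period $n$, the relaxation time of the chain is determined at every temperature to within a relative error $n^2/3\xi^2$, where $\xi$ is the correlation length. This proves that $z=2$ for all $n$. The Nagel scaling reported for these chains is shown never to be exact: unless the chain is uniform, no two temperatures give the same Nagel plot. For infinitely many independent isotopes, Nagel scaling holds as $T\to0$ if and only if $\av{\min(\tau,r)}$ varies regularly in $r$ with index $1-a$, $0<a\le1$. The master curve, which is obtained explicitly, then depends only on $a$, and $z=1+1/a$. For arbitrary correlations, a necessary and sufficient condition is given for scaling on the time scale $\xi^2$, up to slowly varying factors. It is also shown that a master curve with flanks $\omega^{\beta_-}$ and $\omega^{-\beta_+}$ requires $z\le\min(1+1/\beta_-,\,2/\beta_+)$. Independent isotopes attain both bounds.
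\end{abstract}

\maketitle

When measurements made under different conditions fall on one curve, it is natural to ask which microscopic property is responsible. A well-known example is the master plot of Dixon \emph{et al.}~\cite{Dixon} for the dielectric loss of supercooled liquids (the Nagel scaling), in which both logarithmic axes are rescaled using the width of the loss peak. Its accuracy near the peak has been debated~\cite{critique}, and there are few models in which the matter can be settled exactly.

Gon\c{c}alves, L\'opez de Haro, Tag\"ue\~na-Mart\'{\i}nez and Stinchcombe~\cite{PRL} proposed the Glauber chain~\cite{Glauber} with two alternating isotopes~\cite{GO} as such a model. They found a good collapse at high temperature and asked where it ceases to hold and what replaces it. The first three authors then treated a periodic chain of $n$ isotopes~\cite{source}. They concluded that the dynamic exponent is $z=2$ and that Nagel scaling is tied to the presence of several relaxation mechanisms. Their evidence for $z=2$ is analytic for $n=2$ and numerical for $n=3,4,5$, while the evidence for the scaling consists of plots for $n=2,3$. We are not aware of a later proof or disproof of either statement. Here we decide both for every $n$, in results (A) and (B) below. We then let $n\to\infty$ and determine, in results (C)--(E), when a collapse does occur and what the master curve can be.

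Several ingredients are borrowed. The relation between spin chains with random rates and random walks among traps was used by Fontes, Isopi and Newman~\cite{FIN}. The exponent $1+1/a$ is the known dimension of that walk~\cite{Alexander,FIN}, and the sufficiency half of (E) is a limit theorem of the Kesten--Spitzer type~\cite{KS}. Heavy tails have also been connected with non-Debye response in cluster models~\cite{JJW}. To our knowledge, the bounds in (A), results (B)--(D) and the necessity half of (E) are new.

We consider a ring of $nN\ge3$ spins $\sigma_j=\pm1$ with Hamiltonian and flip rates
\begin{equation}
H=-J\sum_j\sigma_j\sigma_{j+1},\qquad
w_j=\frac1{2\tau_j}\Big[1-\frac\gamma2\,\sigma_j(\sigma_{j-1}+\sigma_{j+1})\Big],
\label{model}
\end{equation}
where $J>0$, $\gamma=\tanh(2J/k_BT)$ and $\tau_{j+n}=\tau_j>0$. The temperature will be measured by the correlation length $\xi=\exp(2J/k_BT)$, and we use the abbreviations
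\begin{equation}
u=e^{-h}=\frac{\xi-1}{\xi+1},\qquad
\kappa=\frac{\xi^2-1}4=\frac u{(1-u)^2},\qquad
t_0=\frac1{1-\gamma}=\frac{1+\xi^2}2 .
\end{equation}
Note that $h\ge2/\xi$ and that $h\xi\to2$ as $T\to0$. The master equation gives, for the mean value $q_j(t)$ of $\sigma_j$,
\begin{equation}
t_0\,\tau_j\frac{dq_j}{dt}=-(Bq)_j,\qquad B=1+\kappa D,\qquad (Dq)_j=2q_j-q_{j-1}-q_{j+1}.
\label{motion}
\end{equation}
The operator $B$ leaves the constant sequence $\mathbf 1$ fixed. On the infinite lattice its inverse is
\begin{equation}
(B^{-1})_{jk}=u^{|j-k|}/\xi ,
\label{green}
\end{equation}
and on a ring it is the periodization of this kernel. Multiplication by $\tau_j$ will be denoted by $\tau$.

We begin with the critical exponent. The matrix $B^{-1}\tau$ has positive entries, so its largest eigenvalue $\theta_1$ is simple and has a positive left eigenvector $c$. By Eq.~(\ref{motion}), $\sum_jc_j\sigma_j$ is an eigenfunction of the dynamics with decay time $t_0\theta_1$. No mode of the full master equation is slower, by a standard monotonicity argument (cf.\ Ref.~\cite{Nacu}). Indeed, the rates (\ref{model}) describe heat-bath updates at rate $1/\tau_j$, and these preserve the ordering of configurations when the same random numbers are used. All initial states have therefore merged as soon as the all-plus and all-minus states have. Markov's inequality, applied to the difference of $\sum_jc_j\sigma_j$ between these two, bounds the probability that they have not merged by $(\sum_jc_j/\min_jc_j)\,e^{-t/t_0\theta_1}$. Hence the inverse spectral gap is $t_{\rm rel}=t_0\theta_1$.

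Since $\theta_1$ is simple, its positive eigenvectors have period $n$. It is thus the largest eigenvalue of the positive definite operator
\begin{equation}
\Theta=B^{-1/2}\,\tau\,B^{-1/2}
\end{equation}
on $n$-periodic sequences. Let $\av{\cdots}$ denote the average over sites. The trial vector $\mathbf 1$ gives $\theta_1\ge\av\tau$. In the other direction,
\begin{equation}
\frac{\theta_1}{\av\tau}\le\frac{{\rm Tr}\,\Theta}{\av\tau}
=\frac n\xi\,\frac{1+u^n}{1-u^n}
=\sum_{l=0}^{n-1}\frac1{1+(\xi^2-1)\sin^2(\pi l/n)},
\end{equation}
where the trace has been computed from Eq.~(\ref{green}) and then in Fourier space. Each denominator is at least $\xi^2\sin^2(\pi l/n)$, and $\sum_{l=1}^{n-1}\sin^{-2}(\pi l/n)=(n^2-1)/3$. We have obtained the following.

\result{A}{For all $n$, $N$, $\tau_1,\dots,\tau_n$ and $T$,
\begin{equation}
1\le\frac{2\,t_{\rm rel}}{\av\tau(1+\xi^2)}\le\frac n\xi\,\frac{1+u^n}{1-u^n}\le1+\frac{n^2-1}{3\xi^2}.
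\label{A}
\end{equation}
In particular $z=2$ for every $n$-isotopic chain.}

The first inequality is an equality for the uniform chain, and the second becomes one in the limit where a single $\tau_j$ dominates the segment.

Let us now turn to the susceptibility $\chi=\chi'-i\chi''$, normalized to $\chi(0)=1$ as in Ref.~\cite{source}. The fluctuation-dissipation theorem gives $\chi(\omega)=1-i\omega\int_0^\infty e^{-i\omega t}C(t)\,dt$, where $C$ is the normalized equilibrium autocorrelation of the total magnetization. The Gibbs state is translation invariant, so Eq.~(\ref{motion}) yields $C(t)=\av{\exp(-t\,\tau^{-1}B/t_0)\mathbf 1}$. Using $B\mathbf 1=\mathbf 1$ we find
\begin{equation}
\chi(\omega)=F(\kappa,i\omega t_0),\qquad
F(\kappa,p)=\av{(B+p\tau)^{-1}\mathbf 1}=\int\frac{\mu_\kappa(d\theta)}{1+p\theta},
\label{F}
\end{equation}
where $\mu_\kappa$ is the spectral measure of $\Theta$ in the vector $\mathbf 1$. It obeys the sum rule
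\begin{equation}
\int\theta\,\mu_\kappa(d\theta)=\av\tau
\label{sumrule}
\end{equation}
at every temperature. Since $\mu_\kappa$ is supported in $(0,\theta_1]$, Eqs.~(\ref{A}) and (\ref{sumrule}) show that its relative variance is at most $(n^2-1)/3\xi^2$. The response therefore becomes of the Debye form whenever $n/\xi\to0$, however the $\tau_j$ are chosen.

To go further we must allow $n=\infty$. By a \emph{stationary chain} we mean a stationary random sequence $(\tau_j)_{j\in\mathbb Z}$ with values in $(0,\infty)$, and $\av{\cdots}$ now denotes the ensemble average. A periodic chain with a randomly placed origin is a special case. On square-integrable functions of the sequence, $B$ is bounded with bounded inverse, and $\tau$ is self-adjoint, positive and injective. Equations~(\ref{F}) and (\ref{sumrule}) thus keep their meaning, with $\mu_\kappa$ a probability measure on $(0,\infty)$. For $p>0$ we have $F=\av f$, where
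\begin{equation}
(1+p\tau_j)f_j-\kappa(f_{j+1}-2f_j+f_{j-1})=1 .
\label{feq}
\end{equation}
Consider a walker that starts at $0$, jumps to each neighbor at rate $\kappa$ and dies at rate $1$. Let $\ell_k$ be the time it spends at $k$, let $\zeta=\sum_k\ell_k$ be its lifetime, and let $\E$ denote the average over its paths. Conditioning on the first event shows that the solution of Eq.~(\ref{feq}) is
\begin{equation}
f_j=\E\exp\Big(-p\sum_k\tau_{j+k}\ell_k\Big)\in(0,1).
\label{FK}
\end{equation}

The stationary chain is indeed the large-$n$ limit of the periodic one. Let $F_n$ refer to the periodic chain whose segment is $\tau_1,\dots,\tau_n$, and let $f_j^R$ be given by Eq.~(\ref{FK}) with the sum restricted to $|k|\le R$. The walker reaches $k$ with probability $u^{|k|}$, so
\begin{equation}
\Big|F_n-\frac1n\sum_{j=1}^nf_j^R\Big|\le2u^R+\frac{2R}n,\qquad |F-\av{f^R}|\le2u^R .
\end{equation}
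For an ergodic sequence it follows that $F_n\to F$ almost surely. If the $\tau_j$ are independent, so are $f_i^R$ and $f_j^R$ for $|i-j|>2R$, and hence
\begin{equation}
\av{|F_n-F|}\le4u^R+2R/n+(2R/n)^{1/2}.
\label{finite}
\end{equation}
With $R=\lceil(n\xi)^{1/2}\rceil$, this tends to zero uniformly in $p$ whenever $n/\xi\to\infty$.

We next make precise what Nagel scaling requires. We call any probability measure $\mu$ on $(0,\infty)$ a \emph{spectrum}. Its transform is $\Phi(x)=\int\mu(d\theta)/(1+x\theta)$ and its loss is $\chi''(\omega)=\int\omega\theta\,\mu(d\theta)/(1+\omega^2\theta^2)$. Each of the two determines $\mu$, by Stieltjes inversion and the Kramers--Kronig relations
\begin{equation}
\Phi(x)=\frac2\pi\int_0^\infty\frac{\omega\chi''(\omega)}{\omega^2+x^2}\,d\omega,\qquad
1-\Phi(x)=\frac2\pi\int_0^\infty\frac{x^2\chi''(\omega)}{\omega(\omega^2+x^2)}\,d\omega .
\label{KK}
\end{equation}
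Weak convergence of spectra is equivalent to convergence of their transforms for $x>0$, and it implies uniform convergence of their losses. Also, $|d\ln\chi''/d\ln\omega|\le1$.

Let $\omega_p$ be the peak frequency and let $\omega_-<\omega_p<\omega_+$ be half-height frequencies. The width $W$ is $\log_{10}(\omega_+/\omega_-)$, possibly divided by its Debye value; the convention does not matter below. The Nagel plot is the graph of $Y=W^{-1}\log_{10}(\chi''\omega_p/\omega)$ against $X=(1+W)W^{-2}\log_{10}(\omega/\omega_p)$, that is,
\begin{equation}
Y(X)=-\rho X+\frac1W\log_{10}\chi''\big(10^{\rho WX}\omega_p\big),\qquad \rho=\frac W{1+W}.
\label{nagel}
\end{equation}
We say that a chain has \emph{Nagel scaling as $T\to0$} if $Y$ converges pointwise to the Nagel plot $Y_*$ of some spectrum $\mu_*$, the master spectrum. The shape of $\mu_*$ is not prescribed, and the Debye case is included. To avoid questions about the uniqueness of the peak, we allow here any choice of $\omega_p$ and $\omega_\pm$ at which $\chi''/\max\chi''$ tends to $1$ and $1/2$, respectively. By the bound on the logarithmic derivative, $W$ stays away from zero.

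Nagel scaling as $T\to0$ is equivalent to the existence of $p_\xi>0$ such that
\begin{equation}
F(\kappa,xp_\xi)\to\Phi(x)\qquad(x>0,\ \xi\to\infty),
\label{TTS}
\end{equation}
where $\Phi$ is the transform of $\mu_*$. To see this, suppose first that $Y\to Y_*$. Equation~(\ref{nagel}) gives $Y(X)+\rho X\le Y(0)+o(1)$. Any limit point $\rho'$ of $\rho$ thus satisfies $Y_*(X)+\rho'X\le Y_*(0)$ for all $X$, which forces $\rho'=-Y_*'(0)=\rho_*$. Hence $W\to W_*$. (That the slope at the peak fixes the width is closely related to the objections raised in Ref.~\cite{critique}.) Equation~(\ref{nagel}) and the bound on the logarithmic derivative now give $\chi''(\omega/t_\xi)\to\chi_*''(\omega)$, where $t_\xi=\omega_{p*}/\omega_p$. Take any weak limit point on $[0,\infty]$ of the correspondingly rescaled spectra. Its restriction to $(0,\infty)$ has the loss $\chi_*''$ and so equals $\mu_*$, which leaves no mass for the end points. This proves Eq.~(\ref{TTS}) with $p_\xi=t_0/t_\xi$. Conversely, if Eq.~(\ref{TTS}) holds, the rescaled losses converge uniformly, and the three frequencies of $\mu_*$ divided by $t_\xi=t_0/p_\xi$ are an allowed choice for which $Y\to Y_*$.

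Since $\Phi$ is strictly decreasing, $p_\xi$ is asymptotically proportional to the root of $F(\kappa,p)=1/2$. The master spectrum is therefore unique up to the unit of time, and $p_\xi$ may be taken continuous in $\xi$. An infinite chain may have no spectral gap, so we define its dynamic exponent from the loss peak, as $z=\lim\ln t_\xi/\ln\xi$. We also note that the argument above, applied to a constant sequence, shows that two spectra have the same Nagel plot only if they differ by a change of the unit of time.

The temperature dependence is controlled by a few exact relations. For $p>0$ put $K=\av{(f_1-f_0)^2}$, $P=p\av{\tau f^2}$ and $v=1-f$. Differentiating the resolvent in Eq.~(\ref{F}), we get
\begin{equation}
\partial_\kappa F=-K,\qquad p\,\partial_pF=-P,\qquad
\partial_\kappa^2F=2\av{(Df)(B+p\tau)^{-1}Df}\ge0 .
\label{deriv}
\end{equation}
Multiplying Eq.~(\ref{feq}) by $f_j$ and averaging gives
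\begin{equation}
F=\av{f^2}+\kappa K+P,\qquad\text{or equivalently}\qquad 1-F=\av{v^2}+\kappa K+P .
\label{energy}
\end{equation}
In particular $\kappa K+P\le F-F^2\le1/4$. Moreover $v=B^{-1}(p\tau f)$ with $p\tau f>0$, so Eq.~(\ref{green}) implies $u\le v_1/v_0\le1/u$. It follows that $(v_1-v_0)^2\le(u+u^{-1}-2)v_0v_1=v_0v_1/\kappa$, and so
\begin{equation}
\kappa K\le\av{v^2}.
\label{key}
\end{equation}

If $K=0$, then $f_j$ does not depend on $j$, and by Eq.~(\ref{feq}) neither does $\tau_j$. For a nonuniform chain, meaning that $\tau_0\ne\tau_1$ with positive probability, $F$ is therefore strictly decreasing in $\kappa$. Suppose that $\av\tau<\infty$ and that two temperatures give the same Nagel plot. Then $\mu_\kappa$ and $\mu_{\kappa'}$ differ by a scale factor, which equals one by Eq.~(\ref{sumrule}). Thus $F(\kappa,p)=F(\kappa',p)$, and $\kappa=\kappa'$. As $Y$ is analytic in $X$, we reach the following conclusion.

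\result{B}{For a nonuniform stationary chain with $\av\tau<\infty$, and in particular for every nonuniform $n$-isotopic chain, the Nagel plots at two different temperatures do not coincide on any interval.}

There is thus no threshold temperature above which the scaling is exact. This does not exclude an approximate collapse over a limited range. The plots of Ref.~\cite{source} were made at $k_BT/2J\ge5$, where $\kappa<0.13$ and all the curves are close to that of free spins.

In order to find out when scaling emerges as $T\to0$, we compare the chain with free blocks of $m$ spins. Let
\begin{equation}
A_m=\frac{\tau_1+\dots+\tau_m}m,\qquad G_m(p)=\Big\langle\frac1{1+pA_m}\Big\rangle .
\end{equation}
We claim that, for all integers $m,R\ge1$,
\begin{gather}
|F-G_m|\le(m+2\kappa/m)\sqrt K,\label{block1}\\
G_m-2R/m-2u^R\le F\le G_m+m/\sqrt\kappa .\label{block2}
\end{gather}
Let $\delta$ be the difference between the largest and the smallest of $f_1,\dots,f_m$, so that $\av\delta\le m\sqrt K$. Averaging Eq.~(\ref{feq}) over the block gives
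\[
(1+pA_m)\tilde f=1+\frac\kappa m\big[(f_{m+1}-f_m)-(f_1-f_0)\big],
\]
where $\tilde f$ is a weighted mean of $f_1,\dots,f_m$. Since $|\tilde f-f_1|\le\delta$, Eq.~(\ref{block1}) follows. Next, Eq.~(\ref{energy}) implies $F\le\av{2f-(1+p\tau)f^2}$. The block average of the quantity in brackets is at most
\[
2\delta+2f_{\min}-(1+pA_m)f_{\min}^2\le2\delta+(1+pA_m)^{-1},
\]
and $\kappa K\le1/4$ gives the upper bound in Eq.~(\ref{block2}). For the lower bound, fix a path of the walker that stays in $[-R,R]$. Put $E_j=p\sum_k\tau_{j+k}\ell_k$ for $R<j\le m-R$, and $E_j=0$ at the other sites of the block, which number at most $2R$. Then $\sum_jE_j\le mpA_m\zeta$, so by convexity $m^{-1}\sum_je^{-E_j}\ge e^{-pA_m\zeta}$. The remaining paths have probability at most $2u^R$, and $\E e^{-pA_m\zeta}=(1+pA_m)^{-1}$. Equation~(\ref{FK}) now gives the lower bound.

Recall that a positive function $U$ varies regularly with index $\alpha$ if $U(\lambda r)/U(r)\to\lambda^\alpha$ for all $\lambda>0$, and slowly if $\alpha=0$. The convergence is then locally uniform in $\lambda$~\cite{BGT}. Suppose that $A_m/L(m)$ converges in law to a spectrum $\mu_*$, with $L$ slowly varying. We can choose $m_-/\xi\to0$ and $m_+/\xi\to\infty$ so slowly that $m_-\to\infty$ and $L(m_\pm)/L(\xi)\to1$. Using $m_-$ in the upper bound of Eq.~(\ref{block2}), and $m_+$ with $R=\lceil(\xi m_+)^{1/2}\rceil$ in the lower bound, we obtain Eq.~(\ref{TTS}) with $p_\xi=1/L(\xi)$.

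Conversely, suppose that Eq.~(\ref{TTS}) holds with $p_\xi$ slowly varying. At $p=xp_\xi$, both $F(\kappa/2,p)$ and $F(\kappa,p)$ then tend to $\Phi(x)$. By the convexity in Eq.~(\ref{deriv}) their difference is at least $\kappa K/2$, so $\kappa K\to0$. Equation~(\ref{block1}) with $\xi=m$ gives $G_m(xp_m)\to\Phi(x)$, which says that $p_mA_m$ converges in law to $\mu_*$. This establishes the following criterion.

\result{C}{A stationary chain has Nagel scaling as $T\to0$, with master spectrum $\mu_*$ and with $t_\xi/\xi^2$ slowly varying, if and only if $A_m/L(m)$ converges in law to $\mu_*$ for some slowly varying $L$. One may then take $t_\xi=t_0L(\xi)$.}

By the ergodic theorem, every ergodic chain with $\av\tau<\infty$, whether periodic, quasiperiodic or random, therefore has $z=2$ and a Debye master curve. Without a finite mean the situation is very different. Aaronson and Weiss (Ref.~\cite{AW}, Theorem~1) proved that for every probability law on $(0,\infty)$ there is a positive ergodic stationary sequence whose partial sums, divided by a regularly varying function of index one, converge to that law. Combined with (C), this shows that \emph{every} spectrum, the Cole--Davidson and Kohlrausch spectra included, is the master spectrum of some ergodic isotopic chain with $z=2$.

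For $z>2$ this freedom is lost. Equations~(\ref{deriv})--(\ref{key}) give
\[
\frac{d}{d\ln b}F(b^2\kappa,b^2p)=-2(\kappa K+P)\ge-2F,\qquad
\frac{d}{d\ln b}\big[1-F(b^2\kappa,bp)\big]=2\kappa K+P\le1-F,
\]
where $\kappa K$, $P$ and $F$ on the right are taken at the rescaled arguments. Hence, for every chain, every temperature and every $b>1$,
\begin{equation}
F(b^2\kappa,b^2p)\ge b^{-2}F(\kappa,p),\qquad 1-F(b^2\kappa,bp)\le b\,[1-F(\kappa,p)].
\label{rescale}
\end{equation}
Suppose that Eq.~(\ref{TTS}) holds with a finite exponent $z$, and write $p(\kappa)$ for $p_\xi$. Since $F(\kappa,p)\le\av{(1+p\tau)^{-1}}$, the scale $p(\kappa)$ stays bounded as $\kappa\to\infty$, so $z\ge2$. Since $\ln p(\kappa)/\ln\kappa\to1-z/2$, telescoping along a geometric sequence shows that $\limsup p(\kappa)/p(b^2\kappa)\ge b^{z-2}$. Fix $0<r<b^{z-2}$, put $p=xp(\kappa)$ in Eq.~(\ref{rescale}), and let $\kappa\to\infty$ through values for which $p(\kappa)\ge rp(b^2\kappa)$. Using that $F$ decreases in $p$, and then letting $r\uparrow b^{z-2}$, we find
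\begin{equation}
\Phi(b^zx)\ge b^{-2}\Phi(x),\qquad 1-\Phi(b^{z-1}x)\le b\,[1-\Phi(x)].
\label{shape}
\end{equation}
On the other hand, let $0<\beta_\pm\le1$. By Eq.~(\ref{KK}), a loss that is $O(\omega^{\beta_-})$ at low frequency gives $1-\Phi(x)=O(x^{\beta_-})$, and a loss that is $O(\omega^{-\beta_+})$ at high frequency gives $\Phi(x)=O(x^{-\beta_+})$. Comparison with Eq.~(\ref{shape}) leads to the next result.

\result{D}{If a stationary chain has Nagel scaling as $T\to0$ with a finite exponent $z$, then $x^{2/z}\Phi(x)$ is nondecreasing and $x^{-1/(z-1)}[1-\Phi(x)]$ is nonincreasing. If the master loss is $O(\omega^{\beta_-})$ as $\omega\to0$ and $O(\omega^{-\beta_+})$ as $\omega\to\infty$, then
\begin{equation}
2\le z\le\min\Big(1+\frac1{\beta_-},\ \frac2{\beta_+}\Big).
\label{D}
\end{equation}}

Finally we take the $\tau_j$ to be independent and identically distributed, a case that can be solved completely. It is convenient to realize all temperatures on a single Brownian path. Consider a Brownian motion with generator $d^2/ds^2$, started at $0$ and killed at rate one, and let $Z(s)$ be twice its total occupation density. The function $Z$ is continuous and has compact support. Kac's moment formula~\cite{MR} states that the mean product of the local times at $s_1,\dots,s_m$ is the sum, over the orderings of these points, of $\mathcal G(0,s_1)\mathcal G(s_1,s_2)\cdots\mathcal G(s_{m-1},s_m)$, where $\mathcal G$ is the Green function. For the Brownian motion $\mathcal G(s,s')=e^{-|s-s'|}/2$, and for the walker $\mathcal G$ is given by Eq.~(\ref{green}). It follows that $Z(s)$ vanishes with probability $1-e^{-|s|}$ and is otherwise exponential with mean one. It also follows that $(\ell_k)$ and $(Z(kh)/\xi)$ have the same joint moments and hence, their tails being exponential, the same law. Averaging Eq.~(\ref{FK}) over the isotopes, we obtain at every temperature
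\begin{equation}
F(\kappa,\xi y)=\E\prod_{k\in\mathbb Z}(1-\psi_k),\qquad
\psi_k=\psi\big(yZ(kh)\big),\qquad \psi(y)=\av{1-e^{-y\tau}} .
\label{product}
\end{equation}

Let us introduce
\begin{equation}
U(r)=\av{\min(\tau,r)},\qquad g(y)=\Big\langle\frac{y\tau}{1+y\tau}\Big\rangle ,
\end{equation}
so that $g(y)=y\int(1+yr)^{-2}dU(r)$ and $\psi(y)=y\int e^{-yr}dU(r)$. Let $0<a\le1$. By Karamata's Tauberian theorems for Laplace and Stieltjes transforms (Ref.~\cite{BGT}, Sec.~1.7), $U$ varies regularly at infinity with index $1-a$ if and only if $g$ varies regularly at zero with index $a$. In that case $\psi(y)\sim g(y)/\Gamma(1+a)$ as $y\to0$. For $a<1$ the condition means that ${\rm Prob}(\tau>r)$ varies regularly with index $-a$.

Assume this condition and define $y_\xi$ by $\xi g(y_\xi)=1$. Then $\xi\psi(\lambda y_\xi)\to\lambda^a/\Gamma(1+a)$, and by monotonicity the convergence is uniform on bounded sets of $\lambda\ge0$. At $y=xy_\xi$, for almost every path, $\max_k\psi_k\to0$ and $\sum_k\psi_k$ is asymptotically a Riemann sum of mesh $h\sim2/\xi$. Bounded convergence in Eq.~(\ref{product}) gives
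\begin{equation}
F(\kappa,x\xi y_\xi)\to\Phi_a(x)=\E\exp(-x^aI_a),\qquad
I_a=\frac1{2\Gamma(1+a)}\int_{-\infty}^\infty Z(s)^a\,ds .
\label{master}
\end{equation}
Since $\Phi_a(0+)=1$ and $\Phi_a(\infty)=0$, no mass escapes to the end points and $\Phi_a$ is the transform of a spectrum. By analytic continuation, the formula for $\Phi_a$ holds for ${\rm Re}\,x\ge0$. Thus Eq.~(\ref{TTS}) is satisfied, and $t_\xi=t_0/(\xi y_\xi)$ varies regularly with index $1+1/a$.

For $a=1$, $I_1$ is the lifetime of the Brownian motion and $\Phi_1(x)=1/(1+x)$. Now let $a<1$. The law of $Z(s)$ gives $\E I_a=1$, so $1-\Phi_a(x)\sim x^a$ as $x\to0$. For large $x$, put $\nu=2/(1+a)$. By Brownian scaling,
\[
\Phi_a(x)=\E\int_0^\infty\exp(-t-x^at^{1/\nu}I')\,dt,
\]
where $I'$ is the functional $I_a$ for a path stopped at time one. For such a path $2=\int Z\le(\max Z)^{1-a}\int Z^a$. The maximal local time has all moments~\cite{BY}, so $C_a=\Gamma(1+\nu)\,\E(I')^{-\nu}$ is finite. Rescaling $t$ by $(|x|^aI')^{-\nu}$ and using dominated convergence, we get $\Phi_a(x)\sim C_ax^{-a\nu}$ along every ray in ${\rm Re}\,x\ge0$. The master loss therefore has the flanks
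\begin{equation}
\chi_*''\sim\sin\Big(\frac{\pi a}2\Big)\,\omega^a\quad(\omega\to0),\qquad
\chi_*''\sim C_a\sin\Big(\frac{\pi a}{1+a}\Big)\,\omega^{-2a/(1+a)}\quad(\omega\to\infty).
\label{flanks}
\end{equation}

It remains to show that no other distribution of $\tau$ leads to Nagel scaling. The idea is that $g$ can be read off from the low-frequency end of the response, uniformly in temperature. From the law of $Z(kh)$ we have $\E\psi_k=u^{|k|}g(y)$, so $\E\sum_k\psi_k=\Lambda$ with $\Lambda=\xi g(y)$. For an exponential variable $\zeta$ of mean one,
\[
\E(1-e^{-\lambda\zeta})^2=\frac{2\lambda^2}{(1+\lambda)(1+2\lambda)}\le2\Big(\frac\lambda{1+\lambda}\Big)^2 .
\]
Minkowski's inequality then gives $\E\psi_k^2\le2u^{|k|}g(y)^2$. Since $\sum_ku^{|k|/2}\le2\xi$, it also gives $\E(\sum_k\psi_k)^2\le8\Lambda^2$. Put $\epsilon=1-F(\kappa,\xi y)$. Inclusion--exclusion in Eq.~(\ref{product}) yields $\Lambda-4\Lambda^2\le\epsilon\le\Lambda$. Both $\epsilon$ and $\Lambda$ increase continuously with $y$, and $\epsilon\ge1/16$ when $\Lambda=1/8$. Hence $\epsilon<1/16$ forces $\Lambda<1/8$, and then $\Lambda\le2\epsilon$. We conclude that
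\begin{equation}
\epsilon\le\xi g(y)\le\frac\epsilon{1-8\epsilon}\qquad\text{whenever }\epsilon<\frac1{16}.
\label{dilute}
\end{equation}

Suppose now that Eq.~(\ref{TTS}) holds, with $p_\xi$ continuous. Put $\eta_\xi=p_\xi/\xi$ and $\epsilon(x)=1-\Phi(x)>0$, and take $x$ so small that $\epsilon(x)<1/16$. By Eq.~(\ref{dilute}), $\xi g(x\eta_\xi)$ is bounded, so $\eta_\xi\to0$. By continuity, every sequence $y\to0$ is eventually of the form $x\eta_\xi$ with $\xi\to\infty$. Fix $0<\lambda<1$ and apply Eq.~(\ref{dilute}) at $x\eta_\xi$ and at $\lambda x\eta_\xi$. All limit points of $g(\lambda y)/g(y)$ as $y\to0$ then lie between
\begin{equation}
[1-8\epsilon(x)]\,\frac{\epsilon(\lambda x)}{\epsilon(x)}
\qquad\text{and}\qquad
\frac1{1-8\epsilon(x)}\,\frac{\epsilon(\lambda x)}{\epsilon(x)} .
\end{equation}
The length of this interval vanishes as $x\to0$, so $g(\lambda y)/g(y)$ has a limit. The limit lies in $[\lambda,1]$, because $g$ is increasing and concave with $g(0)=0$. Therefore $g$ varies regularly, with an index $a\in[0,1]$. To exclude $a=0$, we telescope the product in Eq.~(\ref{product}) and get
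\begin{equation}
0\le F(\kappa,\xi y/2)-F(\kappa,\xi y)\le\xi\,[g(y)-g(y/2)].
\end{equation}
If $a=0$, the right side tends to zero at $y=x\eta_\xi$. Then $\Phi(x/2)=\Phi(x)$, which is impossible for a spectrum. We have arrived at our main result.

\result{E}{A chain with independent, identically distributed relaxation times has Nagel scaling as $T\to0$ if and only if $\av{\min(\tau,r)}$ varies regularly as $r\to\infty$ with index $1-a$ for some $0<a\le1$. Up to the unit of time, the master susceptibility is then $\Phi_a(i\omega)$, given by Eq.~(\ref{master}), and
\begin{equation}
z=1+\frac1a .
\end{equation}
It is of the Debye form for $a=1$ and has the flanks (\ref{flanks}) for $a<1$.}

Since $\beta_-=a$ and $\beta_+=2a/(1+a)$, both upper bounds in Eq.~(\ref{D}) are attained for every $z\ge2$. As an example, if ${\rm Prob}(\tau>r)\sim(\tau_*/r)^a$ with $a<1$, then
\begin{equation}
t_\xi\sim\frac{\tau_*}2\Big(\frac{\pi a}{\sin\pi a}\Big)^{1/a}\xi^{1+1/a}.
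\end{equation}
By Eq.~(\ref{finite}), the limit (\ref{master}) also holds, in probability, for an $n$-isotopic chain with a randomly drawn segment, provided that $n/\xi\to\infty$. We saw that $n/\xi\to0$ always gives the Debye form. The number of isotopes needed to sustain a non-Debye master curve is thus set by the correlation length.

These results modify the link between Nagel scaling and multiple relaxation mechanisms proposed in Refs.~\cite{PRL,source}. No finite number of distinct mechanisms gives an exact collapse, and on cooling they merge into a single Debye process. An ergodic chain can have a non-Debye master curve only if its mean free relaxation time is infinite. With suitable correlations any curve can then occur, whereas for independent isotopes the possible curves form a one-parameter family whose shape is fixed by the dynamic critical exponent.

\end{document}
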